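\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\cir}{\mathrm{circ}}
\newcommand{\prob}{\mathrm{Prob}}

\begin{document}

\title{Untangling planar graphs:\\ separating triangles and random drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To untangle a straight-line drawing of a planar graph is to remove its crossings by moving
vertices, while as many as possible stay fixed. We prove that $n^{1/2-o(1)}$ vertices can stay
fixed in every drawing of an $n$-vertex planar graph whose separating triangles are nested to
depth $o(\log n)$. This covers all triangle-free and all 4-connected planar graphs, and both the
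exponent and the bound on the depth are optimal. For arbitrary planar graphs, we determine the
exponent that can be guaranteed for almost all drawings on any given point set. It equals
$\sigma/(1+\sigma)\ge 4/9$, where $\sigma$ is the shortness exponent of 3-connected cubic planar
graphs. The main tool shows that a triangulation whose dual has a cycle of length $\ell$ can be
drawn with $\ell^{1-o(1)}$ collinear vertices. We also show that $\Omega(\ell)$ cannot be
achieved, which answers a question of Dujmovi\'c and Morin.
\end{abstract}

\section{Introduction}

A \emph{drawing} of a graph $G$ is an injective map $\delta\colon V(G)\to\mathbb R^2$, with the
edges drawn as segments. It is \emph{plane} if edges meet only at common ends and no edge passes
through a vertex. Every planar graph has a plane drawing, so any drawing of it can be
\emph{untangled} by moving vertices. The number of vertices that can be left in place is measured by
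\begin{align*}
\fix(G,\delta)&=\max\bigl\{|\{v:\beta(v)=\delta(v)\}| : \beta\text{ is a plane drawing of }G\bigr\},\\
\fix(G)&=\min\bigl\{\fix(G,\delta):\delta\text{ is a drawing of }G\bigr\}.
\end{align*}

The subject began with a question of Watanabe about polygons. Pach and Tardos~\cite{PT} proved
$\fix(C_n)=O((n\log n)^{2/3})$, and Cibulka~\cite{Cib} proved $\fix(C_n)=\Omega(n^{2/3})$. Cibulka
also extended the upper bound, which comes from a random drawing, to other planar graphs.
For general planar graphs, Bose et al.~\cite{Bose} obtained $\fix(G)=\Omega(n^{1/4})$. The bound
$\Omega(\sqrt n)$ is known for planar graphs of treewidth at most three, for 3-connected cubic
planar graphs and for planar graphs of treewidth $\Theta(\sqrt n)$~\cite{Goaoc,DaLozzo,DFGMR}.
Cano, T\'oth and Urrutia~\cite{CTU} showed that it fails in general.

Their examples come from triangulations whose duals have no long cycles. Let $\cir(T)$ be the
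length of a longest cycle in the dual of a triangulation $T$. The \emph{shortness exponent}
$\sigma$ is the limit inferior of $\log\cir(T)/\log f$ as the number $f$ of faces of $T$ tends to
infinity. It satisfies $0.8\le\sigma\le\log_{23}22$~\cite{LYZ,GW}. Dujmovi\'c and Morin~\cite{DM}
proved that a triangulation $T$ of maximum degree $d$ has a plane drawing with
$\Omega(\cir(T)/d^4)$ collinear vertices. This gives $\fix(G)=\Omega(n^{0.4})$ for planar graphs of
bounded degree. They raised the question whether the dependence on $d$ can be removed.

A triangle of an embedded graph is \emph{separating} if there are vertices on both of its sides.
The \emph{depth} of the embedding is the largest number of pairwise nested separating triangles,
and the depth of a planar graph is the minimum over its embeddings. Triangle-free and 4-connected
planar graphs have depth~$0$. The table places our two main results among the earlier ones. In its
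last row, the graph and the point set are the worst possible, and the vertices are assigned to the
points at random.

\begin{center}\small
\begin{tabular}{l|ll|ll}
Planar graphs & Lower bound & & Upper bound & \\ \hline
Cycles & $\Omega(n^{2/3})$ & \cite{Cib} & $O((n\log n)^{2/3})$ & \cite{PT}\\
Treewidth at most 3 & $\Omega(\sqrt n)$ & \cite{DaLozzo} & $O(\sqrt n)$ & \cite{Bose}\\
Triangle-free & $n^{1/2-o(1)}$ & Theorem~\ref{thm:depth} & $O(\sqrt n)$ & \cite{Bose}\\
Depth $o(\log n)$ & $n^{1/2-o(1)}$ & Theorem~\ref{thm:depth} & $O(\sqrt n)$ & \cite{Bose}\\
All & $\Omega(n^{1/4})$ & \cite{Bose} & $O(n^{0.4948})$ & \cite{CTU}\\
All, random drawing & $n^{\sigma/(1+\sigma)-o(1)}$ & Theorem~\ref{thm:random} &
 $n^{\sigma/(1+\sigma)+o(1)}$ & Theorem~\ref{thm:upper}
\end{tabular}
\end{center}

Both lower bounds come from Theorem~\ref{thm:key}, which turns a cycle of the dual into a large
collinear set with no assumption on the degrees. In more detail, we obtain the following.

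\begin{itemize}
\item A planar graph of depth $h$ has $\fix(G)\ge c_\eps^{\,h+1}n^{1/2-\eps}$ for every $\eps>0$.
So the exponent can drop below $1/2$ only if separating triangles are nested to logarithmic depth.
At logarithmic depth it does drop.
\item For every planar graph and every point set, almost all drawings can be untangled with
$n^{\sigma/(1+\sigma)-o(1)}$ fixed vertices, and this exponent is exact. It lies between $4/9$ and
$0.4965$. It is strictly larger than $\sigma/2$, which is the most that the usual method of
applying the Erd\H os--Szekeres theorem to a single collinear set can guarantee.
\item Every triangulation $T$ has a plane drawing with $\cir(T)^{1-o(1)}$ collinear vertices. On
the other hand, some triangulations with Hamiltonian duals admit only $O(n/\log n)$.
\end{itemize}

We do not determine the exponent for the worst drawing of the worst planar graph. Our results
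confine it to the interval $[\sigma/2,\ \sigma/(1+\sigma)]$, and they do not improve the numerical
upper bound quoted in the table.

We write $\log$ for the binary logarithm.

\section{Collinear sets from cycles in the dual}

A \emph{triangulation} is an embedded maximal planar graph with at least four vertices. It is
3-connected. The sides of a cycle are open regions, and the insides of two triangles are either
nested or disjoint. A set of vertices is \emph{connected} if it is nonempty and induces a
connected subgraph.

A sequence $v_1,\dots,v_k$ of vertices of $G$ is \emph{free} if, for all points $p_1,\dots,p_k$
with strictly increasing $x$-coordinates, some plane drawing of $G$ places each $v_i$ at $p_i$.
This property survives taking a subsequence, reversing the sequence, and deleting edges or other
vertices. As observed in~\cite{Bose}, the Erd\H os--Szekeres theorem~\cite{ES} shows that
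\begin{equation}\label{eq:es}
\text{a free sequence of length $k$ gives }\fix(G)\ge\sqrt k .
\end{equation}

\begin{lemma}[Da Lozzo et al.~\cite{DaLozzo}, Dujmovi\'c et al.~\cite{DFGMR}; see
{\cite[Theorem 1]{survey}}]\label{lem:curve}
Let $G$ be embedded in the plane. Consider a simple closed curve that starts in the interior of a
face and meets every edge, including its ends, in at most one point. Then the vertices on the
curve, in the order in which they are visited, form a free sequence.
\end{lemma}

A \emph{split} of a connected graph is a colouring of its vertices red and blue in which both
colour classes are connected. An edge, triangle or face is \emph{mixed} if both colours occur on
it. A vertex is \emph{exposed} if it lies on a mixed edge. By planar duality, the sets of mixed
edges of splits are exactly the cycles of the dual, and such a cycle visits exactly the mixed
faces. If we delete all vertices on one side of a triangle, each colour class stays connected or
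becomes empty.

A set $X$ of vertices is \emph{flanked} by $A$ and $B$ if $A$ and $B$ are disjoint connected sets
avoiding $X$ and every vertex of $X$ has a neighbour in each of them. The next lemma is a form of
the lemma on ``caressed'' faces in~\cite{DM}.

\begin{lemma}\label{lem:flank}
Let $X$ be a flanked set in a triangulation $G$. If $X$ is independent, then $G-X$ has a split in
which every vertex of $X$ has neighbours of both colours. In any case, $X$ contains a free
sequence of length at least $|X|/5$.
\end{lemma}

\begin{proof}
By the five colour theorem, it suffices to treat an independent set $X$ and to order all of it
into a free sequence. The neighbours of each $x\in X$ form a cycle of $G-X$, which bounds the face
$F_x$ containing $x$. Hence $G-X$ is connected, and $A$ and $B$ can be extended to a split of it.
Every $F_x$ is mixed. Draw the corresponding dual cycle as a curve. It enters and leaves $F_x$
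once, through two different edges. Route it through $x$, inside the two faces of $G$ that these
edges form with $x$, and apply Lemma~\ref{lem:curve}.
\end{proof}

We will build flanked sets from local pieces. A \emph{pocket} consists of a side $D$ of a
triangle $uvw$ or of a 4-cycle $uyvz$, the two \emph{poles} $u$ and $v$, and a set of vertices in
$D$ called the \emph{load}. We require that the load is flanked by sets $A\ni u$ and $B\ni v$ whose
other vertices all lie in $D$. Pockets are \emph{disjoint} if their regions $D$ are disjoint.

\begin{lemma}\label{lem:pockets}
Suppose that a split of a triangulation gives different colours to the two poles of every member
of a family of disjoint pockets. Then the union of the loads is flanked.
\end{lemma}

\begin{proof}
Remove the vertices inside the pockets from both colour classes. The regions are open and
disjoint, so no boundary vertex of a pocket is removed. Every red boundary vertex of a pocket is
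equal or adjacent to its red pole, so a red path through the pocket can be rerouted along the
boundary. The same holds for blue. Thus both classes stay connected. Now add the sets $A$ and $B$
of each pocket to the classes of their poles.
\end{proof}

A flanked vertex can be given either colour. So we can make many pockets usable by flanking
their poles.

\begin{lemma}\label{lem:weights}
Let $0<\eps<1$ and $c>0$. Let $U$ be a set of at most $N$ vertices of a triangulation $G$ such that
every $U'\subseteq U$ contains a flanked set of size at least $c|U'|^{1-\eps}$. Consider disjoint
pockets with poles in $U$ and with loads of total size $W$. Then the union of the loads contains a
flanked set of size at least $c\eps WN^{-\eps}/10$.
\end{lemma}

\begin{proof}
Assign each pocket to one of its poles. The weight of a vertex of $U$ is the total size of the
loads assigned to it. Let $w_1\ge w_2\ge\cdots$ be the weights, and let $\mu=\max_j j^{1-\eps}w_j$.
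Then
\[
W\le\mu\sum_{j\le N}j^{\eps-1}\le\mu N^\eps/\eps .
\]
For the $j$ attaining the maximum, the $j$ heaviest vertices contain a flanked set of weight at
least $c\mu$. It has an independent subset $Z$ of weight at least $c\mu/5$.

Take the split of $G-Z$ from Lemma~\ref{lem:flank}, and colour the vertices of $Z$ independently and
uniformly at random. The result is always a split of $G$. The poles of a pocket assigned to a
vertex of $Z$ get different colours with probability $1/2$. For some outcome,
Lemma~\ref{lem:pockets} therefore gives a flanked set of size at least $c\mu/10$.
\end{proof}

\begin{lemma}\label{lem:chain}
The following hold in every triangulation.
\begin{enumerate}
\item[(a)] If a vertex $x$ lies inside a triangle, then the inside is a pocket with load $\{x\}$,
and any two corners can serve as its poles.
\item[(b)] Let $\Delta_1,\dots,\Delta_m$ be triangles with insides $D_1\supset\dots\supset D_m$, and
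put $D_{m+1}=\emptyset$. For each $i$, let $x_i$ be a vertex in $D_i\setminus D_{i+1}$. Then $D_1$ is
a pocket whose load consists of at least $m/25$ of the vertices $x_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By 3-connectivity, there are three paths from $x$ to the three corners that share only $x$.
Deleting $x$ from two of them gives $A$ and $B$. This proves (a), and also (b) for $m\le25$.

Let $m>25$. Take three disjoint paths $P_1,P_2,P_3$, possibly of length zero, from $\Delta_1$ to
$\Delta_m$. Each of them meets each $\Delta_i$, and so it does so in exactly one vertex. Before
this vertex the path is outside $\Delta_i$, and after it the path is in $D_i$. For $i<m$, let $E_i$
be the part of $D_i$ that lies outside $\Delta_{i+1}$. These open sets are disjoint, they contain no
corner of any $\Delta_k$, and $E_i$ contains no $x_k$ with $k\ne i$.

Consider each $i<m$ in turn. If $x_i$ is on none of the three paths, then $x_i\in E_i$. Join it to
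their union by two \emph{links}, that is, paths that share only $x_i$ and meet the union only in
their last vertices. All their other vertices lie in $E_i$. If both links end on the same path,
replace the part of that path between their ends by the two links. This changes the path only
within $E_i$. In the end, each $x_i$ with $i<m$ either lies on one of the paths or is linked to two
different paths. One of these six possibilities occurs for $r\ge(m-1)/6$ indices.

Suppose that $r$ vertices are linked to, say, $P_1$ and $P_2$. They are flanked by $P_1$ and $P_2$
together with the inner vertices of the respective links, so we have a pocket with a load of
size~$r$.

Suppose instead that $r$ vertices $z_1,\dots,z_r$, listed by increasing index, lie on $P_3$. If
$z_k=x_i$, then the corner of $\Delta_{i+1}$ on $P_3$ comes at or after $z_k$ and, when $k<r$,
strictly before $z_{k+1}$. Take the part of $P_3$ that starts at $z_1$, and delete every $z_k$ with
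$k$ even and $k<r$. Each remaining piece contains a corner of some $\Delta_i$, so it has a neighbour
on both $P_1$ and $P_2$. Add the pieces alternately to $P_1$ and to $P_2$. The resulting sets flank
the deleted vertices, whose number is at least $r/2-1\ge(m-13)/12\ge m/25$.
\end{proof}

\begin{theorem}\label{thm:key}
For every $\eps\in(0,1)$ there is $c>0$ with the following property. If $S$ is a set of vertices
exposed in a split of a triangulation $G$, then $S$ contains a flanked set of size at least
$c|S|^{1-\eps}$.
\end{theorem}

\begin{proof}
Put $K=(1200/\eps)^{1/\eps}$. Choose $M_0\ge20$ such that every $M\ge M_0$ satisfies
\begin{equation}\label{eq:M0}
2M^{1-\eps}<M\qquad\text{and}\qquad \eps M^{\eps^2}\ge3000K(1+\log M),
\end{equation}
and put $c=1/M_0$. We use induction on $M=|S|$, for all triangulations at once. A single vertex is
flanked by two of its neighbours, so we may assume $M\ge M_0$. Choose an independent set
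$X\subseteq S$ of one colour, say red, with $|X|\ge M/10\ge2$.

\medskip\noindent\emph{Reducing the triangulation.} Apply the following operations as long as possible.
\begin{enumerate}
\item[(i)] If one side of a separating triangle contains no vertex of $X$, delete the vertices on
that side.
\item[(ii)] If an edge with two blue ends lies in no separating triangle, contract it.
\end{enumerate}
Each operation yields a triangulation in which $X$ is independent; note that the graph is never
$K_4$, as $|X|\ge2$. The colouring remains a split that exposes all of $X$. This is clear for (ii).
In (i), at most one vertex of $X$ is a corner of the triangle, so some vertex of $X$ lies on the
other side, and its blue neighbours survive. If a blue vertex is deleted, then some corner is
therefore blue, and it exposes the possible corner in $X$.

A flanked subset of $X$ stays flanked when the operations are undone. So we may assume that
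neither operation applies. Then each side of a separating triangle contains a vertex of $X$, which
has a blue neighbour. Since both colour classes are connected, every separating triangle is mixed.
In particular, its corners are exposed.

If $x\in X$ has exactly one blue neighbour, its other neighbours form a red path that avoids $X$.
All such vertices can be removed from the red class at once without disconnecting it, so they form
a flanked set. If there are at least $M/20$ of them, we are done. Assume therefore that at least
$M/20$ vertices of $X$ have two or more blue neighbours. Then every blue vertex has a blue
neighbour, so by (ii) it lies on a separating triangle.

Fix an outer face. For a separating triangle $\Delta$, let $X(\Delta)\ne\emptyset$ be the set of
vertices of $X$ inside $\Delta$. Let $\mathcal F$ be the family of the distinct sets $X(\Delta)$.
The triangles that give the same set are nested. For each set in $\mathcal F$, take the outermost
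and the innermost of them, and let $U$ be the set of all their corners. Thus $|U|\le6|\mathcal F|$.
We claim that
\begin{equation}\label{eq:cover}
\text{all blue neighbours of a vertex of $X\setminus U$ belong to $U$.}
\end{equation}
Let $u\notin U$ be a blue neighbour of $x\in X$. It lies on a separating triangle $\Delta$. Let
$\Delta^+$ and $\Delta^-$ be the outermost and the innermost triangle that give the set $X(\Delta)$.
Then $u$ is inside $\Delta^+$ and outside $\Delta^-$. So $x$ is on or inside $\Delta^+$, and it is not
inside $\Delta^-$. As $X(\Delta^+)=X(\Delta^-)$, the vertex $x$ is a corner of $\Delta^+$. This
proves~\eqref{eq:cover}.

\medskip\noindent\emph{Case 1: $|U|\le M/K$.}
For each $x\in X\setminus U$ with at least two blue neighbours, choose two of them, $u$ and $v$, and
regard the path $uxv$ as an edge. By~\eqref{eq:cover}, we get an embedded loopless multigraph $\Gamma$
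on the blue vertices of $U$, with at least $M/20-|U|$ edges.

Put two edges of $\Gamma$ in the same \emph{bundle} if they have the same ends and one side of the
cycle they form contains no vertex of $\Gamma$. Euler's formula, applied to one edge from each
bundle, shows that there are at most $3|U|$ bundles. List each bundle so that consecutive edges
bound a face of $\Gamma$, and cut the list into consecutive triples, leaving at most two edges over.
The number of triples is at least $(M/20-7|U|)/3\ge M/120$.

A triple $uyv$, $uxv$, $uzv$ gives a pocket bounded by $uyvz$, with poles $u,v$ and load $\{x\}$.
Its region consists of two faces of $\Gamma$ and the edge between them, so these pockets are
disjoint. The induction hypothesis applies to all subsets of $U$. By Lemma~\ref{lem:weights}, $X$
contains a flanked set of size at least
\[
\frac{c\eps}{10}\cdot\frac M{120}\Bigl(\frac MK\Bigr)^{-\eps}=cM^{1-\eps}.
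\]

\noindent\emph{Case 2: $|U|>M/K$.}
Now $|\mathcal F|>M/(6K)$. Any two sets in $\mathcal F$ are nested or disjoint, so inclusion makes
$\mathcal F$ a rooted forest with at most $M$ leaves. In each of several rounds, remove all nodes
whose descendants in the current forest form a chain. A leaf of the new forest had at least two
children, so every round at least halves the number of leaves. There are thus at most $1+\log M$
rounds. One of them removes chains, say $p$ in number, whose largest sets are pairwise disjoint
and whose total length is at least $M/(6K(1+\log M))$.

Represent each set in these chains by a triangle. We obtain $p$ sequences as in
Lemma~\ref{lem:chain}(b), with all $x_i$ in $X$, and their first triangles have disjoint insides.

If $p\ge M^{1-\eps}$, apply Lemma~\ref{lem:chain}(a) to each first triangle, using a vertex of $X$
and two corners of different colours. By Lemma~\ref{lem:pockets}, $X$ contains a flanked set of
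size $p$.

If $p<M^{1-\eps}$, apply Lemma~\ref{lem:chain}(b). We get disjoint pockets whose loads have total
size at least $M/(150K(1+\log M))$. They have fewer than $2M^{1-\eps}<M$ poles, all exposed. By the
induction hypothesis, Lemma~\ref{lem:weights} and~\eqref{eq:M0}, $X$ contains a flanked set of size
at least
\[
\frac{c\eps}{10}\cdot\frac{M\,(2M^{1-\eps})^{-\eps}}{150K(1+\log M)}
\ \ge\ cM^{1-\eps}\cdot\frac{\eps M^{\eps^2}}{3000K(1+\log M)}\ \ge\ cM^{1-\eps}.\qedhere
\]
\end{proof}

\section{Untangling graphs of small depth}

We use the following theorem of Tutte~\cite{Tutte56}: every 2-connected planar graph $H$ has a
cycle $C$ such that each component of $H-V(C)$ has at most three neighbours on $C$.

\begin{lemma}\label{lem:tutte}
A triangulation without separating triangles has a split in which every vertex is exposed.
\end{lemma}

\begin{proof}
Apply Tutte's theorem to the dual $H$, and take the split given by $C$. If a vertex is not
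exposed, then the faces around it lie in one component $Q$ of $H-V(C)$. Since $H$ is cubic, at most
three edges leave $Q$. Both $Q$ and $H-V(Q)$ are connected, so these edges are dual to a cycle of
the triangulation, which must be a triangle. It has the faces of $Q$ on one side and the faces of
$C$ on the other. Each side contains more than one face, so the triangle is separating, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:root}
Let $X$ be a nonempty flanked set inside the outer triangle $\Delta$ of a triangulation $H$. Then
the inside of $\Delta$ is a pocket whose load consists of at least $|X|/20$ vertices of $X$.
\end{lemma}

\begin{proof}
Take an independent set $Y\subseteq X$ with $|Y|\ge|X|/5$. As in Lemma~\ref{lem:flank}, the dual of
$H-Y$ has a cycle $C$ through all faces $F_y$ with $y\in Y$. Suppose that $C$ misses the outer face.
All faces of $H-Y$ are bounded by cycles, so $H-Y$ and its dual are 2-connected. Join the outer
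face to $C$ by two dual paths that share only their first vertex. Close them to a cycle by an arc of
$C$ that contains at least half of the faces $F_y$.

In either case, $H-Y$ has a split in which $\Delta$ is mixed and at least half of $Y$ has neighbours
of both colours. Say the corner $u$ is red and the corners $v,w$ are blue. Take a spanning tree of
the blue class that contains the edge $vw$, and delete this edge. One of the two subtrees, together
with the red class, flanks at least a quarter of $Y$.
\end{proof}

\begin{theorem}\label{thm:depth}
For every $\eps\in(0,1/2)$ there is $c_\eps>0$ such that every planar graph $G$ with $n$ vertices
and depth $h$ satisfies
\[
\fix(G)\ge c_\eps^{\,h+1}\,n^{1/2-\eps}.
\]
\end{theorem}

\begin{proof}
Assume $n\ge4$ and take an embedding of depth $h$. We first extend it to a triangulation $G'$ with
the same separating triangles. Make the graph connected, and then 2-connected, by adding paths of
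length three with new inner vertices. These paths are needed only in faces not bounded by a cycle,
and they create no triangle. Next, into each face $v_1\dots v_\ell$ with $\ell\ge4$ insert a cycle
$r_1\dots r_\ell$, join each $r_i$ to $v_i$ and $v_{i+1}$, and add a vertex adjacent to all $r_i$.
Every new triangle bounds a face, and every face that was bounded by a triangle is untouched.

Let $\Delta$ be the outer triangle or a separating triangle of $G'$, with $M\ge1$ vertices of $G$
inside it. Let $j$ be the largest number of pairwise nested separating triangles whose insides are
properly contained in the inside of $\Delta$. For a suitable $\gamma=\gamma(\eps)\in(0,1]$, we prove
by induction on $j$ that the inside of $\Delta$ is a pocket whose load consists of at least
$\gamma^{j+1}M^{1-2\eps}$ vertices of $G$.

Let $H$ consist of $\Delta$ and everything inside it. Let $\Delta_1,\Delta_2,\dots$ be the outermost
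separating triangles of $H$, and let $T$ arise from $H$ by deleting the vertices inside them. Then
$T$ is a triangulation without separating triangles. By Lemma~\ref{lem:tutte} and
Theorem~\ref{thm:key}, every $S\subseteq V(T)$ contains a set of size at least $c|S|^{1-\eps}$ that
is flanked in $T$, and hence in $H$.

If at least half of the $M$ vertices belong to $T$, then at least $c(M/2)^{1-\eps}$ of them form a
flanked set. Otherwise, let $M_i$ be the number of vertices of $G$ inside $\Delta_i$, where
$M_1\ge M_2\ge\cdots$. Put $\lambda=(1-\eps)/(1-2\eps)>1$ and $\zeta=\sum_{i\ge1}i^{-\lambda}$. As
$\sum_i M_i>M/2$, some $k$ satisfies $k^\lambda M_k\ge M/(2\zeta)$. By induction, the insides of
$\Delta_1,\dots,\Delta_k$ are disjoint pockets with loads of size at least $\gamma^jM_k^{1-2\eps}$
each. They have at most $2k$ poles, all in $T$. Lemma~\ref{lem:weights} gives a flanked set in $H$
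of size at least
\[
\frac{c\eps}{10}\,k\gamma^jM_k^{1-2\eps}(2k)^{-\eps}
\ \ge\ \frac{c\eps}{20}\,\gamma^j\,(k^\lambda M_k)^{1-2\eps}
\ \ge\ \frac{c\eps}{40\zeta}\,\gamma^jM^{1-2\eps}.
\]
The last quantity is also at most $c(M/2)^{1-\eps}$. So in both cases, Lemma~\ref{lem:root}
completes the induction with $\gamma=c\eps/(800\zeta)$.

The outer triangle of $G'$ has $j\le h$ and $M\ge n-3\ge n/4$. By Lemma~\ref{lem:flank}, $G$ has a
free sequence of length at least $\gamma^{h+1}n^{1-2\eps}/20$. Now apply~\eqref{eq:es}.
\end{proof}

\section{Untangling random drawings}

We first find long free sequences inside any prescribed set of vertices. For this we use the
classical substitution construction for shortness exponents, as in~\cite{GW}. To \emph{paste} a
triangulation with a distinguished \emph{root face} into a face $F$ means to identify the two
boundary triangles and to draw the rest of the pasted triangulation in $F$.

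Let $T$ be a triangulation with $f$ faces, and let $Z$ be a set of $z+1\ge3$ of its faces, one of
which is the root. Let $m\ge1$ be the largest number of faces of $Z$ that are mixed in one split.
Put $T_1=T$. Obtain $T_{k+1}$ from $T$ by pasting a copy of $T_k$ into each of the $z$ other faces of
$Z$, keeping the root. Then $T_k$ has at least $z^k+1$ faces, with equality if $Z$ contains all
faces of $T$.

Consider a split of $T_{k+1}$. If both colours occur on $T$, then they occur together in at most $m$
copies of $T_k$. Otherwise one colour is confined to a single copy. Hence
$\cir(T_{k+1})\le f+m\,\cir(T_k)$, and so
\begin{equation}\label{eq:paste}
\cir(T_k)\le fk\,m^{k-1}.
\end{equation}
By the definition of $\sigma$, it follows that $m\ge z^\sigma$.

\begin{lemma}\label{lem:subsets}
For every $\eps>0$ there is $c>0$ such that every nonempty set $S$ of vertices of a planar graph
contains a free sequence of length at least $c|S|^{\sigma-\eps}$.
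\end{lemma}

\begin{proof}
We may assume that $\eps<1$, that $|S|\ge9$ and, after adding edges, that the graph is a
triangulation. Choose a face at each vertex of $S$, and let $Z$ be the set of chosen faces. Then
$|Z|\ge|S|/3$, so some split makes at least $(|S|/3-1)^\sigma$ faces of $Z$ mixed. All corners of a
mixed face are exposed, so at least as many vertices of $S$ are exposed. Apply
Theorem~\ref{thm:key} and Lemma~\ref{lem:flank}.
\end{proof}

A \emph{random drawing} of an $n$-vertex graph $G$ on a set $P$ of $n$ points is a uniformly random
bijection $V(G)\to P$. Put $\alpha=\sigma/(1+\sigma)$, so that $\sigma(1-\alpha)=\alpha<1/2$. In the
next proof, the Erd\H os--Szekeres theorem is replaced by a comparison argument due to
McDiarmid~\cite{McD}, which lets the free sequence depend on the drawing.

\begin{theorem}\label{thm:random}
Let $0<\eps<\alpha$ and let $n$ be sufficiently large. For every planar graph $G$ with $n$ vertices
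and every set $P$ of $n$ points, a random drawing $\delta$ of $G$ on $P$ satisfies
\[
\prob\bigl[\fix(G,\delta)\ge n^{\alpha-\eps}\bigr]\ge1-e^{-\sqrt n}.
\]
\end{theorem}

\begin{proof}
Put $t=\lceil n^{\alpha-\eps}\rceil$. Suppose that each vertex $v$ has a list
$L_v\subseteq\{1,\dots,t\}$. Call the lists \emph{good} if some free sequence $v_1,\dots,v_t$ has
$i\in L_{v_i}$ for all $i$. We consider independent random lists of two kinds. A \emph{short} list
consists of one uniformly random element. An \emph{all-or-nothing} list is $\{1,\dots,t\}$ with
probability $1/t$, and it is empty otherwise.

Choose the axes so that the points of $P$ have distinct $x$-coordinates. Generate $\delta$ by giving
the vertices independent uniform labels $\xi_v\in(0,1)$ and placing them on $P$ from left to right in
the order of their labels. The lists $L_v=\{\lceil t\xi_v\rceil\}$ are short. If they are good, then
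the labels increase along a free sequence of length $t$, so $\fix(G,\delta)\ge t$.

Replacing the short list of one vertex $v$ by an all-or-nothing list does not increase the
probability that the lists are good. To see this, fix all the other lists. If the lists are good
with $L_v=\emptyset$, then $L_v$ does not matter. Otherwise there is a set $I$ such that the lists
are good exactly when $L_v$ meets $I$. If $I$ is empty, this never happens. If not, it happens with
probability $|I|/t\ge1/t$ for a short list, and with probability $1/t$ for an all-or-nothing list.

Make this replacement at every vertex, and let $S$ be the set of vertices with nonempty lists. By
the Chernoff bound, $|S|\ge n/(2t)\ge n^{1-\alpha}$ with probability at least
$1-e^{-n/(8t)}\ge1-e^{-\sqrt n}$. In that event, Lemma~\ref{lem:subsets} gives a free sequence in $S$
of length at least
\[
cn^{(1-\alpha)(\sigma-\eps)}=cn^{\alpha-\eps+\alpha\eps}\ge t,
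\]
so the lists are good.
\end{proof}

\section{Upper bounds}

We use an observation of Ravsky and Verbitsky~\cite{RV}. In a plane drawing of a triangulation $T$,
take a line that avoids the vertices and has vertices on both sides. It crosses each bounded face
at most once, so it traces a cycle of the dual. Hence its two sides define a split, and it meets at
most $\cir(T)$ edges and at most $\cir(T)$ faces.

The first construction follows the plan of Cano, T\'oth and Urrutia~\cite{CTU}, who also fill the
faces of a triangulation whose dual has only short cycles.

\begin{theorem}\label{thm:upper}
For every $\eps>0$ and all sufficiently large $n$, there is a triangulation $G$ with $n$ vertices
and depth $O_\eps(\log n)$ such that a random drawing $\delta$ of $G$ on $n$ collinear points
satisfies $\fix(G,\delta)\le n^{\alpha+\eps}$ with probability $1-o(1)$.
\end{theorem}

\begin{proof}
Choose $s\in(\sigma,1)$ with $s/(1+s)<\alpha+\eps$. Choose a triangulation $T$ with $z+1$ faces and
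$\cir(T)<z^s$, and form the triangulations $T_k$ using all faces of $T$. Let $k$ be the largest
integer with $z^k\le n^{1/(1+s)}$, and put $t=\lceil n^{s/(1+s)}\rceil$. Then $T_k$ has at least
$n/(zt)$ faces. For large $n$, inequality~\eqref{eq:paste} gives $\cir(T_k)\le z^{ks}\le t$.

Obtain $G$ by adding at most $zt$ vertices to each face of $T_k$, so that there are $n$ vertices in
all. Each new vertex is put into a current face and joined to its three corners. Doing this in
breadth-first order gives depth $O_\eps(\log n)$, since $k=O(\log n)$.

Let $\Lambda$ be the line that contains the points. Cover the points by at most $t$ disjoint
segments of $\Lambda$, called \emph{windows}, each with at most $2n/t$ points. The probability that a
given window receives $j$ or more of the vertices added to a given face is at most
\[
\binom{zt}{j}\Bigl(\frac2t\Bigr)^j\le\frac{(2z)^j}{j!}.
\]
For $j=\lceil\log n\rceil$ this is $o(n^{-2})$. So with probability $1-o(1)$, every window receives
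at most $\log n$ of the vertices added to any one face. Assume that this happens.

Consider any plane drawing of $G$. As $G$ is 3-connected, its embedding is unique up to reflection
and the choice of the outer face. So every added vertex is drawn in its own face of $T_k$.
Consider two lines parallel and very close to $\Lambda$, one on each side. Every vertex of $T_k$ on
$\Lambda$ has a neighbour in $T_k$ off $\Lambda$, and the edge to it crosses one of the two lines. Thus
at most $2t$ vertices of $T_k$ lie on $\Lambda$.

Every open face of $T_k$ that meets $\Lambda$ also meets both lines, so there are at most $t$ such
faces. They meet $\Lambda$ in at most $t+1$ disjoint intervals, because only the unbounded face can
contribute two. There are at most $2t+1$ pairs of an interval and a window that intersect, and each
pair accounts for at most $\log n$ fixed vertices. Therefore
\[
\fix(G,\delta)\le2t+(2t+1)\log n\le n^{\alpha+\eps}.\qedhere
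\]
\end{proof}

The second construction shows that Theorem~\ref{thm:key} fails for $\eps=0$, and that the
dependence on the degree in the theorem of Dujmovi\'c and Morin~\cite{DM} cannot be removed entirely.

\begin{theorem}\label{thm:log}
For infinitely many $n$, there is a triangulation with $n$ vertices whose dual is Hamiltonian and
whose plane drawings all have $O(n/\log n)$ vertices on any line.
\end{theorem}

\begin{proof}
Call a split \emph{full} if all faces are mixed. Full splits correspond to Hamiltonian cycles of
the dual. The \emph{odd corner} of a mixed triangle is the one whose colour differs from the other
two. Two full splits combine to a full split if we paste one triangulation into the other with the
odd corners matched, exchanging colours if necessary.

Tutte's fragment~\cite{Tutte46} gives a Hamiltonian 3-connected cubic planar graph with an edge that
lies on all Hamiltonian cycles. Its dual has a full split, and it has an edge $e$ that is mixed in
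every full split. Root it at a face containing $e$, whose odd corner is then an end of $e$. Take
$K_4$ with red vertices $a,b$ and blue vertices $c,d$. Paste copies of this triangulation into $acd$
and $bcd$, matching the odd corners and placing $e$ on $ac$ and on $bc$. The result $T$ has a full
split. In every full split of $T$, the edges $ac$ and $bc$ are mixed, so $ab$ is not.

Root $T$ at the face $abd$, and let $z$ be the number of its other faces. Fix $k$, and start with one
copy of $T$, at level $0$. Process each copy at level $j$, for $j=0,\dots,k-1$, as follows. In its
face $abc$, draw a path $c\,y_1\dots y_r$ with $r=z^{k-j}$, and join every $y_i$ to $a$ and $b$. The
vertices $y_i$ form the \emph{fan} of the copy. The \emph{hosts} of the copy are its $z$ faces other
than the root, with $aby_r$ in place of $abc$. If $j<k-1$, paste a copy of $T$ at level $j+1$ into
each host. We maintain a full split by giving the fan the colour of $c$ and by matching odd corners.
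So the final triangulation has a Hamiltonian dual.

Level $j$ has $z^j$ copies. There are $kz^k$ vertices in the fans and $O(z^k)$ others. Hence
$z^k=O(n/\log n)$, and it suffices to show that in a plane drawing, any line $\Lambda$ contains
$O(z^k)$ vertices of the fans.

Unless $a$ and $b$ are strictly on opposite sides of $\Lambda$, at most two vertices of their fan lie
on $\Lambda$. Indeed, a vertex on $\Lambda$ has at most two neighbours on it. If $a$ and $b$ are
strictly on the same side, then among three common neighbours on $\Lambda$, two would form nested
triangles with $ab$, and the inner one would not reach $\Lambda$.

Shift $\Lambda$ slightly towards a side that contains a vertex, and consider the resulting split.
Let $B_j$ be the number of copies at level $j$ whose edge $ab$ is mixed. Call a copy \emph{active} if
both colours occur among its vertices and the vertices added within it. Let $A_j$ be the number of
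active copies at level $j$. If the root triangle of an active copy is not mixed, then a whole colour
class lies within that copy. So each level has at most one such \emph{exceptional} copy.

If $ab$ is mixed in a copy, then some face of this copy of $T$ is not mixed. That face is not $abc$,
so it is a host unless the copy is exceptional. Hence level $j$ has at most $zA_j-B_j+1$ mixed hosts,
and
\[
A_{j+1}\le zA_j-B_j+2\qquad(0\le j<k-1).
\]
Divide by $z^j$ and sum. Since $A_0\le1$ and $B_{k-1}\le z^{k-1}$, we get $\sum_{j<k}B_jz^{-j}\le z+5$.
The number of vertices of the fans on $\Lambda$ is thus at most
$\sum_{j<k}(B_jz^{k-j}+2z^j)=O(z^k)$.
\end{proof}

\begin{corollary}\mbox{}
\begin{enumerate}
\item Every triangle-free or 4-connected planar graph satisfies $\fix(G)\ge n^{1/2-o(1)}$.
\item The minimum of $\fix(G)$ is $n^{1/2-o(1)}$ over bipartite planar graphs, over triangle-free
planar graphs, and over planar graphs of depth at most $h(n)$ for any $h(n)=o(\log n)$. There is a
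constant $C$ such that the minimum over planar graphs of depth at most $C\log n$ is $O(n^{0.497})$.
\item Every triangulation $T$ has a free sequence of length $\cir(T)^{1-o(1)}$, and so
$\fix(T)\ge\cir(T)^{1/2-o(1)}$.
\item The minimum of $\fix(G)$ over all planar graphs with $n$ vertices lies between
$n^{\sigma/2-o(1)}$ and $n^{\sigma/(1+\sigma)+o(1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 and the lower bounds in part 2 follow from Theorem~\ref{thm:depth}. The classes in part~2
contain all trees, and some trees have $\fix=O(\sqrt n)$~\cite{Bose}. The last statement of part~2
follows from Theorem~\ref{thm:upper}, as $\alpha<0.4965$. For part 3, a split with $\ell$ mixed edges
exposes at least $\ell/3$ vertices by Euler's formula, so Theorem~\ref{thm:key},
Lemma~\ref{lem:flank} and~\eqref{eq:es} apply. Part 4 follows from part 3 and
Theorem~\ref{thm:upper}.
\end{proof}

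\end{document}
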